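# Counting the witnesses in the length-four index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length-four index theorem says that, when $(n,6)=1$, every minimal zero-sum sequence of length four modulo $n$ has at least one unit multiple whose least residues sum to $n$. We prove that more than $\varphi(n)/160$ units have this property. For all large $n$ coprime to $6$ we find the exact minimum number over generating sequences, which is asymptotic to $\varphi(n)/12$, and we identify the extremal sequences. For generating sequences over an arbitrary modulus we prove a sharp gap: the number is either $0$ or at least $\varphi(n)/12-O(2^{\omega(n)})$.

## 1. Introduction

Let $S=(a_1)(a_2)(a_3)(a_4)$ be a minimal zero-sum sequence over $\mathbb Z/n\mathbb Z$. Call a unit $g$ a *witness* if $\sum_j (ga_j)_n=n$, and let $N(S)$ be the number of witnesses. Thus $\operatorname{ind}(S)=1$ means $N(S)\ge1$. Call $S$ *primitive* if $\gcd(n,a_1,\dots,a_4)=1$. Dividing out this gcd does not change $N(S)/\varphi(n)$.

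### Known results

The index conjecture of Ponomarenko [10], who verified it for $n\le1000$, asserts that $N(S)\ge1$ when $(n,6)=1$. Partial results are due to Shen–Xia–Li [11], Zeng–Qi [13], Ge [5], Pendleton [9] and others. Li, Yuan, Yuan and Zhang [7] proved it for all such $n$.

The sequences with $N(S)=0$ are also the indecomposable Hodge characters of Fermat surfaces. In that language they were classified for all $n$ in work of Aoki and Shioda [1, 2], and there are none when $(n,6)=1$. So whether $N(S)$ vanishes is settled for every modulus.

On the size of $N(S)$, the best general result I know is implicit in Ge [5]. For $n>10^{20}$ coprime to $6$, and unit terms avoiding certain linear relations, he shows that a positive proportion of the units $g$ put three terms in $(0,n/2)$. His main-term constant is about $0.002$. For each such $g$, one of $\pm g,\pm2g$ is a witness.

### New results

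**Theorem A.** *If $(n,6)=1$, every minimal zero-sum sequence $S$ of length four over $\mathbb Z/n\mathbb Z$ satisfies*
$$N(S)>\frac{\varphi(n)}{160}.$$

For $n\ge8$, consider the minimal zero-sum sequences
$$S_1=(1)(4)(-2)(-3),\qquad S_2=(1)(6)(-3)(-4).$$
With $t=g/n\in(0,1)$, the witness conditions are $\lfloor4t\rfloor-\lfloor2t\rfloor-\lfloor3t\rfloor=1$ and $\lfloor6t\rfloor-\lfloor3t\rfloor-\lfloor4t\rfloor=1$ respectively. Hence
$$N(S_1)=\#\{\tfrac n4<g<\tfrac n3:(g,n)=1\},\qquad N(S_2)=\#\{\tfrac n6<g<\tfrac n4:(g,n)=1\}.$$
Both equal $\varphi(n)/12+O(2^{\omega(n)})$, where $\omega(n)$ is the number of distinct prime factors of $n$.

**Theorem B (exact minimum).** *There are $n_0$ and $\varepsilon>0$ with the following property. Let $n\ge n_0$, $(n,6)=1$, and let $S$ be a primitive minimal zero-sum sequence of length four. Then either $S$ is a unit multiple of $S_1$ or $S_2$, up to order, or $N(S)\ge(\frac1{12}+\varepsilon)\varphi(n)$. Consequently, for all large $n$ coprime to $6$,*
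$$\min_{S\ \mathrm{primitive}}N(S)=\min\{N(S_1),N(S_2)\}.$$
*For a large prime $p$, this minimum is $\lfloor (p+1)/12\rfloor$.*

**Theorem C (sharp gap for all moduli).** *There is an absolute constant $C$ such that, for every $n$ and every primitive minimal zero-sum sequence $S$ of length four,*
$$N(S)=0\qquad\text{or}\qquad N(S)\ge\frac{\varphi(n)}{12}-C\,2^{\omega(n)}.$$

The sequence $S_1$ shows that $1/12$ is best possible.

The constants $n_0,\varepsilon,C$ come from a compactness argument and are not computed. I also do not determine the best constant in Theorem A. It is at most $1/20$, because $N(S_2)=1$ for $n=25$.

### Method and credit

Theorem A follows by averaging one pointwise inequality. It uses no $L$-functions and treats unit and nonunit terms alike. The only earlier result on the index that we use is $N(S)\ge1$ for the single modulus $n=35$ [10, 7]. Comparing the multipliers $g$ and $2g$ is an idea from [6, 5]; we compare $g,2g,3g,6g$.

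Theorems B and C pass to limits of Galois orbits of torsion points. This device is standard (compare Bilu [4], and McMullen [8] for triangle groups). Mean squares of sums of sawtooth functions are used as in Bell–Bober [3] and Soundararajan [12]. The main new ingredient there is the exact test function of Lemma 4(ii).

## 2. Notation and averages

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|u\|$ be the distance from $u$ to the nearest integer. Put
$$B(u)=\{u\}-\tfrac12,\qquad B_2(u)=B(u)^2-\tfrac1{12}.$$
Let $G=\{X\in\mathbb T^4:\sum X_j=0\}$ and $F(X)=\sum_jB(X_j)$. Let $\Delta\subset G$ be the open set where all $X_j\ne0$ and $\sum\{X_j\}=1$. At points with no zero coordinate, $F$ is $-1$ on $\Delta$, is $1$ on $-\Delta$, and is $0$ elsewhere.

The sequence $S$ gives the torsion point $x=(a_j/n)_j\in G$. Minimality says that $x_j\ne0$ and $x_i+x_j\ne0$ for $i\neq j$. Primitivity says that $x$ has order $n$.

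Throughout, $g$ is a uniformly random unit modulo a common multiple of the orders of the torsion points involved. Put
$$\delta(x)=\mathbb P(gx\in\Delta)=N(S)/\varphi(n),\qquad\text{so that}\qquad \mathbb E\,F(gx)^2=2\delta(x).$$

If $w\in\mathbb T$ has order $m$, then Möbius inversion gives
$$\mathbb E f(gw)=\frac1{\varphi(m)}\sum_{d\mid m}\mu(m/d)\sum_{k\bmod d}f(k/d).\tag{1}$$
Since $\sum_{k\bmod d}B_2(k/d)=1/(6d)$, we obtain
$$\beta(w):=6\,\mathbb E B_2(gw)=(-1)^{\omega(m)}\frac{\operatorname{rad}(m)}{m^2}.\tag{2}$$
For $m=1,2,3,5,6$ the values are $1,-\frac12,-\frac13,-\frac15,\frac16$. For every other $m$ we have $-\frac17\le\beta(w)\le\frac1{10}$.

The following identities are checked directly for $u,v\in[0,\frac12]$:
$$\|u\|^2=\tfrac1{12}+\tfrac12B_2(2u)-B_2(u),\qquad \|u\|=\tfrac14+\tfrac12B_2(2u)-2B_2(u),\tag{3}$$
$$\min(\|u\|,\|v\|)=\tfrac16+\tfrac12B_2(u+v)+\tfrac12B_2(u-v)-B_2(u)-B_2(v).\tag{4}$$

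By (3), $\mathbb E\|gw\|$ equals $\frac14-\frac14\beta(w)$ if $m$ is odd, $\frac14-\frac12\beta(w)$ if $m\equiv2\pmod4$, and $\frac14$ if $4\mid m$. Therefore
$$\mathbb E\|gw\|\ge\tfrac16\quad(w\ne0),\qquad \mathbb E\|gw\|\le\tfrac13\quad(w\ne\tfrac12),\tag{5}$$
and both inequalities are strict when $(m,6)=1$. Also
$$\mathbb E\,\|gw\|(1-\|gw\|)=\frac{1-\beta(w)}6\ge\frac5{36}\qquad(w\ne0).\tag{6}$$

## 3. Proof of Theorem A

For $X\in G$, put $Y_k=X_1+X_{k+1}$ for $k=1,2,3$. Define
$$\tau(u)=12\left[(\tfrac16-\|u\|)_+-(\tfrac1{12}-\|u\|)_+\right].$$
Thus $\tau=1$ for $\|u\|\le\frac1{12}$, and $\tau$ decreases linearly to $0$ at $\|u\|=\frac16$. Set
$$\Phi(X)=1-\sum_{j=1}^4B(6X_j)^2+\sum_{k=1}^3\bigl(\|6Y_k\|^2-\tau(Y_k)\bigr).$$
Permuting the $X_j$ permutes the $Y_k$ up to sign, so $\Phi$ is symmetric.

**Lemma 1.** *If $X\in G$ and $6X_j\ne0$ for all $j$, then*
$$\Phi(X)\le F(X)^2+F(2X)^2+F(3X)^2+F(6X)^2.$$

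*Proof.* Put $z_k=B(6X_1)+B(6X_{k+1})-\frac12F(6X)$. Expanding the squares gives
$$\sum_jB(6X_j)^2=\tfrac14F(6X)^2+\sum_kz_k^2.$$

If $F(6X)=0$, then $z_k\equiv6Y_k\pmod1$, and so
$$\Phi=1-\sum_k\bigl(z_k^2-\|z_k\|^2+\tau(Y_k)\bigr)\le1,\tag{7}$$
since each summand is nonnegative.

If $F(6X)=\pm1$, then $z_k\equiv 6Y_k+\frac12 \pmod 1$. Hence $|z_k|\ge\frac12-\|6Y_k\|$, and
$$\Phi\le\sum_k\bigl(\|6Y_k\|-\tau(Y_k)\bigr)\le\tfrac32.\tag{8}$$

These bounds prove the lemma unless $F(X)=F(2X)=F(3X)=0$, which we now assume.

The function $B(2u)-2B(u)$ is $\frac12$ on $(0,\frac12)$ and $-\frac12$ on $(\frac12,1)$. So exactly two coordinates lie in each half of the circle. After a permutation,
$$X=(s,s',-u,-u'),\qquad \tfrac12>s\ge s'>0,\quad \tfrac12>u\ge u'>0.$$
Here $F(X)=0$ gives $s+s'=u+u'$. For $m\mid6$, the condition $F(mX)=0$ then reads
$$\lfloor ms\rfloor+\lfloor ms'\rfloor=\lfloor mu\rfloor+\lfloor mu'\rfloor.\tag{9}$$

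Taking $m=3$ shows that either $s,u\in(\frac13,\frac12)$ or $s,u<\frac13$. Since $s<2u$ and $u<2s$, both alternatives give $|s-u|<\frac16$. Thus $Y_2=s-u$ satisfies $\|6Y_2\|\le\tau(Y_2)$. If $F(6X)\neq0$, then (8) gives $\Phi\le1$, as required.

Suppose finally that $F(6X)=0$. Then $\lfloor6s\rfloor=\lfloor6u\rfloor$. This is clear if $s,u>\frac13$. Otherwise it follows from (9) with $m=6$, where all four floors are $0$ or $1$. Hence $z_2=6(s-u)$. Checking $|z_2|\le\frac12$ and $\frac12<|z_2|<1$ separately gives
$$z_2^2-\|z_2\|^2+\tau(Y_2)=1.$$
So $\Phi\le0$ by (7). ∎

Now let $x$ be the point attached to $S$, and put $y_k=x_1+x_{k+1}\ne0$. We may assume that $x$ has order $n$. If $n=35$, the known case gives $\delta(x)\ge1/24$, so assume $n\ne35$.

**The mean of $\Phi$.** For $0\le\theta\le\frac12$, summing an arithmetic progression gives
$$\sum_{k\bmod d}(\theta-\|k/d\|)_+=d\theta^2+\frac{\{d\theta\}(1-\{d\theta\})}{d}.$$
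Let $\chi$ be the character modulo $12$ with $\chi(\pm1)=1$ and $\chi(\pm5)=-1$. For $(d,6)=1$ it follows that
$$\sum_{k\bmod d}\tau(k/d)=\frac d4+\frac{\chi(d)-1/4}{d}.$$

Let $w$ have order $m>1$ coprime to $6$, and put $m_0=\operatorname{rad}(m)$. By (1), $\mathbb E\tau(gw)=\frac14-\frac14\beta(w)+\gamma(w)$, where
$$\gamma(w)=(-1)^{\omega(m)}\chi(m/m_0)\Bigl(\frac{m_0}m\Bigr)^2\prod_{p\mid m}\kappa_p,\qquad \kappa_p=\frac{p-\chi(p)}{p(p-1)}.$$
By (2) and (3),
$$\mathbb E B(6gw)^2=\tfrac1{12}+\tfrac16\beta(w),\qquad \mathbb E\|6gw\|^2=\tfrac1{12}-\tfrac1{12}\beta(w).$$
Put $\ell=\gamma-\beta/6$. Since $2$ and $3$ are units, averaging Lemma 1 at $X=gx$ gives
$$8\,\delta(x)\ge\frac16-\sum_{k=1}^3\ell(y_k)-\frac16\sum_{j=1}^4\beta(x_j).\tag{10}$$

We have $\kappa_5=\frac3{10}$, $\kappa_7=\frac4{21}$, $\kappa_{11}=\frac1{11}$, and $\kappa_p\le\frac1{13}$ for $p\ge13$. This gives the following values and bounds.

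- If $m$ is not squarefree, then $|\ell|\le\frac1{25}(\frac3{10}+\frac1{30})=\frac1{75}$.
- If $m$ is squarefree and $\omega(m)$ is odd, then $\ell<0$.
- If $m=35$, then $\ell=\frac{11}{210}$. If $m=55$, then $\ell=\frac4{165}$.
- In all remaining cases, $\ell\le\frac3{130}<\frac4{165}$.

Thus $\ell\le\frac4{165}$ unless $m=35$. Also $\beta\le\frac1{55}$ unless $m=35$.

**Case 1: at most one $y_k$ has order $35$.** Since $n\ne35$, at most two of the $x_j$ have order $35$. By (10),
$$8\delta(x)\ge\frac16-\frac{11}{210}-\frac8{165}-\frac16\Bigl(\frac2{35}+\frac2{55}\Bigr)=\frac{116}{2310}>\frac1{20}.$$

**Case 2: two of them, say $y_1$ and $y_2$, have order $35$.** For $X\in G$ we have
$$2X=(Y_1+Y_2+Y_3,\ Y_1-Y_2-Y_3,\ -Y_1+Y_2-Y_3,\ -Y_1-Y_2+Y_3).\tag{11}$$
Put $e_k=\|Y_k\|$. Up to a permutation and an overall sign, this point is
$$(1-e_1-e_2-e_3,\ e_2+e_3-e_1,\ e_1+e_3-e_2,\ e_1+e_2-e_3).$$
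Hence $F(2X)\ne0$ whenever
$$|e_1-e_2|<e_3<\min(e_1+e_2,\,1-e_1-e_2).$$
For fixed $Y_1,Y_2$, this condition puts $Y_3$ in one of two disjoint arcs, each of length $\min(\|2Y_1\|,\|2Y_2\|)$.

Of the $24$ elements $w$ of order $35$, exactly $14$ have $\|w\|>\frac15$. So for $X=gx$ the arcs are longer than $\frac15$ with probability at least $2\cdot\frac{14}{24}-1=\frac16$.

Choose a prime $p\mid n/35$. By (11), $n$ is the least common multiple of the orders of the $y_k$. Multiplying $g$ by the units congruent to $1$ modulo $n/p$ therefore fixes $gy_1,gy_2$ and moves $gy_3$ uniformly over a coset of $\frac1p\mathbb Z/\mathbb Z$. One point of the coset is omitted if $p^2\nmid n$, and this can happen only for $p\ge11$.

An arc longer than $\frac15$ contains at least $\lfloor p/5\rfloor$ points of the coset. The proportion of these multiples that land in the two arcs is thus at least $\frac27$ for $p=5,7$. For $p\ge11$ it is at least $(2\lfloor p/5\rfloor-1)/(p-1)\ge\frac16$. Therefore
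$$2\delta(x)=\mathbb P\bigl(F(2gx)\ne0\bigr)\ge\tfrac1{36}.$$

In both cases $\delta(x)>1/160$. ∎

## 4. Limit families

A *subtorus* is a closed connected subgroup of $\mathbb T^k$.

**Lemma 2.** *Every sequence of torsion points of $\mathbb T^k$ has a subsequence $x^{(\nu)}$ with the following property. There is a subtorus $H$ such that all $x^{(\nu)}$ lie in $c+H$, where $c=x^{(1)}$, and $gx^{(\nu)}$ converges in law to $gc+h$. Here $h$ is uniform on $H$ and independent of $g$.*

*Proof.* By a diagonal argument we may assume that, for each $\lambda\in\mathbb Z^k$, either $\lambda\cdot x^{(\nu)}$ is eventually constant or its order tends to infinity. The $\lambda$ of the first kind form a subgroup $\Lambda$ with $\mathbb Z^k/\Lambda$ torsion-free. Its annihilator $H$ is a subtorus. Since $\Lambda$ is finitely generated, after discarding finitely many terms all $x^{(\nu)}$ lie in one coset of $H$.

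The Fourier coefficient of the law of $gx^{(\nu)}$ at $\lambda$ is $\mu(m)/\varphi(m)$, where $m$ is the order of $\lambda\cdot x^{(\nu)}$. For $\lambda\in\Lambda$ it equals the coefficient of $gc+h$. For $\lambda\notin\Lambda$ it tends to $0$, which is again the coefficient of $gc+h$. ∎

A *family* consists of a torsion point $c\in G$ and a subtorus $H\subset G$ of positive dimension, such that no $X_j$ and no $X_i+X_j$ with $i\neq j$ vanishes identically on $c+H$. For a family, put $X=gc+h$, let $\Omega$ be the support of its law, and set
$$\sigma=\mathbb E\,F(X)^2=\mathbb E\,|F(X)|=2\,\mathbb P(X\in\Delta).$$
Each coordinate is either uniformly distributed or a nonzero constant on $c+H$. Hence the boundary of $\Delta$ has probability zero.

Call the family *tame* if the order of $c$ in $G/H$ is coprime to $6$. In a tame family, any integer linear form that is constant on $c+H$ has a value of order coprime to $6$.

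**Proposition 3.**

1. *Every family has $\sigma=0$ or $\sigma\ge\frac16$.*
2. *If $\sigma=\frac16$, then $\dim H=1$.*
3. *If the family is tame and $\sigma=\frac16$, then up to permutation $\Omega$ is $\{t(1,4,-2,-3):t\in\mathbb T\}$ or $\{t(1,6,-3,-4):t\in\mathbb T\}$.*

The proof, in Sections 5 and 6, uses two tools.

### Correlations

Put $\rho_{ij}=12\,\mathbb E B(X_i)B(X_j)$ and $R=\sum_{i<j}\rho_{ij}$. For coprime nonzero integers $r,s$, the Fourier series of $B$ gives the classical formula
$$12\int_0^1B(rt+u)B(st+v)\,dt=\frac{6B_2(su-rv)}{rs}.$$
Consequently, if $X_i,X_j$ are nonconstant and $sX_i-rX_j$ is the constant $w$ on $c+H$, then
$$\rho_{ij}=\frac{\beta(w)}{rs}.\tag{12}$$
If they are nonconstant and satisfy no such relation, or if exactly one of them is constant, then $\rho_{ij}=0$. When all four coordinates are nonconstant,
$$12\sigma=4+2R.\tag{13}$$
In that case $\sigma\ge\frac16$ is equivalent to $R\ge-1$.

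### Test functions

Call $\psi:\mathbb T\to\mathbb C$ *$p$-balanced* if $\sum_{k\bmod p}\psi(y+k/p)=0$ almost everywhere. For a $2$-balanced $\psi$,
$$I(\psi):=-\int_0^1B\psi=\frac12\int_0^{1/2}\psi.$$
Let $Q$ be the square wave, equal to $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$.

**Lemma 4.**

(i) *For primes $5\le p<q$ there is a real $\psi$ that is $2$-, $p$- and $q$-balanced, with $|\psi|\le1$ and $I(\psi)\ge\frac6{35}>\frac16$.*

(ii) *For a prime $p\ge5$ there is a real $\psi$ that is $2$-, $3$- and $p$-balanced, with $I(\psi)=\frac16$. It equals $1$ on $[\frac16,\frac13)$, equals $-1$ on $[\frac23,\frac56)$, and satisfies $|\psi|\le\frac34$ elsewhere.*

*Proof.* (i) Take
$$\psi(y)=\frac{Q(y)-Q(py)/p-Q(qy)/q+Q(pqy)/(pq)}{(1+1/p)(1+1/q)}.$$
Then $|\psi|\le 1$, and its Fourier series contains no frequency divisible by $2$, $p$ or $q$. Since $\int_0^{1/2}Q(my)\,dy=1/(2m)$ for odd $m$, we get
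$$I(\psi)=\tfrac14(1-\tfrac1p)(1-\tfrac1q)\ge\tfrac6{35}.$$

(ii) Write $p=6s\pm1$ and $\zeta=e^{\pi i/3}$. Put
$$W(y)=\zeta^{\lfloor6y\rfloor-1},\qquad D(y)=\sum_{k\bmod p}W(y+k/p),\qquad \eta(y)=\operatorname{Im}\bigl(W(y)\overline{D(y)}\bigr),$$
$$Z(y)=W(y)\Bigl(1+\frac{i\,\eta(y)}{3s}\Bigr),\qquad \psi=\operatorname{Re}Z.$$
Translation by $\frac16$ multiplies $W$, $D$ and $Z$ by $\zeta$. Hence $Z$ is $2$- and $3$-balanced.

Fix a coset of $\frac1p\mathbb Z/\mathbb Z$. The function $D$ is constant on it. Five of the six intervals $[\frac j6,\frac{j+1}6)$ contain $s$ points of the coset, and the remaining one contains $s\pm1$. So $D$ is $\pm$ the value of $W$ on that remaining interval. In particular $|D|=1$ and $|\eta|\le\sqrt3/2$.

On this coset, $W\overline D$ takes each of the four nonreal sixth roots of unity exactly $s$ times. Summing over the coset gives $\sum\eta W\overline D=3si$. Therefore
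$$\overline D\sum Z=1+\frac{i}{3s}\cdot3si=0,$$
and $Z$ is $p$-balanced.

Where $W=\pm1$ we have $\psi=\pm1$. Elsewhere $|\psi|\le\frac12+\frac1{3s}\cdot\frac34\le\frac34$. Finally, $1+\zeta^2=\zeta$ gives $\psi(y)+\psi(y+\frac13)=\psi(y+\frac16)$. Hence $\int_0^{1/2}\psi=2\int_{1/6}^{1/3}\psi=\frac13$. ∎

## 5. Proof of Proposition 3(1) and (2)

### Dimension at least two

If $\dim H=3$, then $12\sigma=4$. Let $\dim H=2$. If one coordinate is constant, the other three are pairwise independent, and $12\sigma\ge3$.

Otherwise the coordinates define four nonzero linear forms on the Lie algebra of $H$. They span its dual and have sum zero, so no three are proportional. If at most one pair is proportional, then (12) gives $R\ge-\frac12$, because no $X_i+X_j$ vanishes identically. If two pairs are proportional, they are complementary, and each has a nonzero constant sum. Then $R\ge-\frac13$. In every case $12\sigma\ge3$, which proves (2).

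From now on $X=gc+t\mathbf r$, where $t$ is uniform on $\mathbb T$ and $\mathbf r=(r_1,\dots,r_4)$ is a primitive integer vector with sum zero. For fixed $g$ put $\sigma_g=\int_0^1|F(X)|\,dt$, so that $\sigma=\mathbb E\sigma_g$.

### Case A: $r_i+r_j=0$ for some $i\ne j$

After a permutation, $\mathbf r=(r,-r,s,-s)$ with $r\ge s\ge0$ coprime. Put $u=c_1+c_2\ne0$ and $\alpha=\|gu\|$. Let $J$ be a shortest arc joining $0$ to $gu$. Almost everywhere we have $B(y)+B(\alpha-y)=\alpha-1_{(0,\alpha)}(y)$. Applying this to both pairs gives
$$F(X)=\pm\bigl(1_J(-X_4)-1_J(X_1)\bigr).\tag{14}$$

*Suppose $s=0$.* Then $\sigma_g$ is $\alpha$ or $1-\alpha$, so $\sigma_g\ge\alpha$. By (5), $\sigma\ge\frac16$, strictly if the family is tame.

*Suppose $(r,s)=(2,1)$.* The shift $t\mapsto t+\frac12$ fixes $X_1$ and moves $X_4$ by $\frac12$. So the two events in (14) overlap in measure at most $\alpha/2$. Again $\sigma_g\ge\alpha$, with the same conclusion.

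*Suppose $r\ge3$.* Average $1_J(-X_4)-\alpha$ over the shifts $t\mapsto t+k/r$. Then average $1_J(X_1)-\alpha$ over the shifts $t\mapsto t+k/s$. Neither step changes the integral of the product. The resulting functions are
$$\tfrac1r\bigl(1_{J'}(rst)-\{r\alpha\}\bigr)\qquad\text{and}\qquad\tfrac1s\bigl(1_{J''}(rst)-\{s\alpha\}\bigr),$$
where $J',J''$ are arcs of lengths $\{r\alpha\},\{s\alpha\}$. The covariance of the two events is therefore at most
$$\frac{\min(\{r\alpha\},\{s\alpha\})-\{r\alpha\}\{s\alpha\}}{rs}\le\frac{\{s\alpha\}(1-\{s\alpha\})}{rs}\le\frac{\alpha(1-\alpha)}r.$$
The last step uses the subadditivity of $\{y\}(1-\{y\})$. Hence $\sigma_g\ge\frac43\alpha(1-\alpha)$, and (6) gives $\sigma\ge\frac5{27}>\frac16$.

*Suppose $r=s=1$.* Put $v=c_1+c_4\ne0$. By (14), $\sigma_g=2\min(\|gu\|,\|gv\|)$.

- If $u$ or $v$ has order $6$, use $\min(\frac16,y)\ge\frac23y(1-y)$ and (6). This gives $\sigma\ge\frac5{27}$.
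- If $u+v$ or $u-v$ equals $\frac12$, then $\sigma_g=\|2gu\|$ and $2u\ne0$. So $\sigma\ge\frac16$ by (5), and the family is not tame.
- Otherwise $u+v$ and $u-v$ do not both have order $3$, since that would force $u,v$ to have orders $2$ and $6$ in some order. By (4),
$$6\sigma=2+\beta(u+v)+\beta(u-v)-2\beta(u)-2\beta(v)\ge2-\tfrac13-\tfrac15-\tfrac25>1.$$

In the remaining cases, no $r_i+r_j$ with $i\ne j$ is zero.

### Case B: some nonzero entry, say $r_1$, is not a multiple of any other nonzero entry

Put $u_i=|r_i|/\gcd(r_1,r_i)$ for $i=2,3,4$. Then $u_i\ne1$. If $p\mid u_i$ and $\psi$ is $p$-balanced, then
$$\int_0^1B(X_i)\psi(X_1)\,dt=0.$$
Indeed, for $r_i\ne0$ the shifts $t\mapsto t+k/r_i$ fix $X_i$ and move $X_1$ over a coset of $\frac1{u_i}\mathbb Z/\mathbb Z$. For $r_i=0$, it is enough that $\psi$ has mean zero.

Suppose that some $u_i$ is even, or that two of them share a prime factor. Then there is a set consisting of $2$ and two odd primes that contains a divisor of every $u_i$. With the corresponding $\psi$ from Lemma 4,
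$$\sigma_g\ge-\int_0^1F(X)\psi(X_1)\,dt=I(\psi)\ge\tfrac16.\tag{15}$$

Otherwise the $u_i$ are odd, pairwise coprime and greater than $1$. For distinct $i,j\ge2$, the reduced numerator of $r_i/r_j$ is divisible by $u_i$, and its reduced denominator by $u_j$. By (12), $|\rho_{1i}|\le1/u_i$ and $|\rho_{ij}|\le1/(u_iu_j)$. Hence
$$|R|\le\tfrac13+\tfrac15+\tfrac17+\tfrac1{15}+\tfrac1{21}+\tfrac1{35}=\tfrac{86}{105}<1.$$

### Case C: every nonzero entry is a multiple of another nonzero entry

The least nonzero absolute value occurs twice, so we may take $r_1=r_2>0$. Then $r_3+r_4=-2r_1$, and $|r_3|\ne|r_4|$ because Case A is excluded. The smaller of $r_3,r_4$ in absolute value is a multiple of $r_1$, so both are. Thus
$$\mathbf r=(1,1,s,-s-2),\qquad s\ge0.$$
Moving $c$ within its coset, we may take $c=(0,u,v,w)$.

First suppose that two coordinates differ identically by $\frac12$. After a permutation, $X_2=X_1+\frac12$, and the family is not tame. Since $B(y)+B(y+\frac12)=B(2y)$,
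$$F(X)=F(2X_1,X_3,X_4,\tfrac12).$$
If two of the new coordinates have sum identically zero, then $\sigma=0$. Otherwise they form a family with the same $\sigma$ and fewer nonconstant coordinates. Assertion (1) then follows by induction on the number of nonconstant coordinates. So assume that no two coordinates differ identically by $\frac12$.

*Suppose $s$ is even.* Let $e\in[-\frac12,\frac12]$ represent $gu$, and test $F$ against $Q(t+e/2)$. The terms $B(X_3)$ and $B(X_4)$ have period $\frac12$ and contribute nothing. For $|a|\le\frac12$ we have
$$-\int_0^1 B(y)Q(y+a)\,dy=\tfrac14-|a|.$$
Hence $\sigma_g\ge\frac12-\|gu\|$. By (5), $\sigma\ge\frac16$, strictly if the family is tame.

*Suppose $s\ge3$ is odd.* By (12),
$$R\ge\beta(u)+\frac{\beta(v)+\beta(v-su)}s-\frac{\beta(w)+\beta(w+(s+2)u)}{s+2}-\frac1{s(s+2)}.$$

- If $u$ does not have order $3$, then $R\ge-\frac15-\frac13-\frac25-\frac1{15}=-1$. Equality would require $v=\frac12$, which is not tame.
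- If $u$ has order $3$ and $s\ge5$, then $R\ge-\frac13-\frac15-\frac27-\frac1{35}>-1$.
- If $u$ has order $3$ and $s=3$, then $w$ and $w+5u$ are not both zero. So $R\ge-\frac13-\frac13-\frac7{30}-\frac1{15}>-1$.

*Suppose $s=1$.* Put $d_1=c_2-c_3$, $d_2=c_3-c_1$ and $d_3=c_1-c_2$. They have sum zero, and none equals $\frac12$. By (12),
$$R=\sum_i\beta(d_i)-\frac13\sum_{i<j}\beta(d_i-d_j).$$
If the $d_i$ are distinct, then either they are $0,\frac13,-\frac13$ or at most one has order $3$. In both cases $R\ge-\frac{11}{15}-\frac16>-1$.

If two of them equal $d$, then
$$R=2\beta(d)+\beta(2d)-\tfrac13-\tfrac23\beta(3d).$$
The order of $d$ is not $2$ or $4$. For orders $1,3,5,6$ we get $R=2,-2,-\frac45,0$ respectively, and $R=-2$ means $\sigma=0$. For order at least $7$,
$$R\ge-\tfrac27-\tfrac15-\tfrac13-\tfrac19>-1.$$

This proves (1). It also shows that a tame family with $\sigma=\frac16$ must fall under (15), with $\psi$ from Lemma 4(ii). ∎

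## 6. Proof of Proposition 3(3)

Let the family be tame with $\sigma=\frac16$. Then equality holds in (15) for every $g$. Since $F=-1$ on $\Delta$, we have $\psi(X_1)=1$ almost everywhere on $\Omega\cap\Delta$.

Represent coordinates in $[0,1)$. Since $\Delta$ is open and $r_1\ne0$, every $y\in\Omega\cap\Delta$ satisfies $\frac16<y_1<\frac13$.

By tameness, $\Omega$ is stable under multiplication by $-1$, $2$ and $3$. If some $y\in\Omega\cap\Delta$ had a coordinate greater than $\frac12$, then $2y$ would lie in $\Omega\cap\Delta$ with first coordinate greater than $\frac13$. So all coordinates of points of $\Omega\cap\Delta$ are at most $\frac12$.

Let $K$ be the set of points of $\Omega$ with exactly one zero coordinate and with coordinate sum $1$. By the bounds just proved, the endpoints of the arcs of $\Omega\cap\Delta$ lie in $K$. So $K\neq\varnothing$. Conversely, each point of $K$ is such an endpoint, because its zero coordinate is nonconstant. The same bounds now give
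$$\text{every nonzero coordinate of a point of }K\text{ lies in }[\tfrac16,\tfrac12].\tag{16}$$

**Step 1: $\Omega=H$.** Suppose $y\in K$ has no coordinate equal to $\frac12$. Then $-2y\in K$, and its nonzero coordinates are the numbers $1-2y_j$. This doubles their distances from $\frac13$. Iterating, $K$ contains either a point with nonzero coordinates $\frac13,\frac13,\frac13$, or a point with a coordinate $\frac12$.

In the second case, the other two nonzero coordinates lie in $[\frac16,\frac13]$ and have sum $\frac12$. Unless one of them is $\frac13$, multiplication by $-3$ gives another such point of $K$ and triples their distances from $\frac14$. So $K$ contains a point with nonzero coordinates $\frac12,\frac14,\frac14$ or $\frac12,\frac13,\frac16$.

In every case $\Omega$ contains a point killed by $12$. By tameness, $c\in H$, so $\Omega=H$.

**Step 2: the slopes.** Now all $r_j$ are nonzero. If three had the same sign, then $t\mathbf r$ or $-t\mathbf r$ would lie in $\Delta$ for small $t>0$ and have a coordinate near $1$. This is impossible. Hence, up to sign and permutation,
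$$\mathbf r=(p,q,-s,-s'),\qquad p+q=s+s',\qquad 0<p<s\le s'<q,$$
where $p,q$ now denote integers, not necessarily prime.

The point at $t=1/q$ is $(p/q,\,0,\,1-s/q,\,1-s'/q)$, and it lies in $K$. By (16), $q\le6p$ and $q\le2s$.

Put $h(a,b)=\gcd(a,b)^2/(ab)$. Then $h(a,b)\le\frac12$ for $a\ne b$, and $h(a,b)\le\frac16$ when neither number divides the other. By (12) and (13), $\sigma=\frac16$ means
$$h(p,s)+h(p,s')+h(q,s)+h(q,s')=1+h(p,q)+h(s,s')>1.\tag{17}$$
Since $q/2<s'<q$, we have $h(q,s')\le\frac16$. If $s=s'$, the left side of (17) is at most $\frac43$ while the middle expression exceeds $2$. So $s<s'$.

Suppose $q<2s$. Then also $h(q,s)\le\frac16$, so $h(p,s)+h(p,s')>\frac23$. This forces $s=2p$ and $s'\ge3p$. But then $q\ge4p=2s$, a contradiction.

Therefore $q=2s$, $s'=p+s$ and $p<s\le3p$. If $p\nmid s$, the left side of (17) is at most $\frac12+3\cdot\frac16=1$. So $s=2p$ or $s=3p$. These give $\mathbf r=(1,4,-2,-3)$ and $\mathbf r=(1,6,-3,-4)$. ∎

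## 7. Proofs of Theorems B and C

Consider primitive minimal zero-sum sequences $S^{(\nu)}$ with moduli $n_\nu\to\infty$ and $N(S^{(\nu)})>0$. Apply Lemma 2 to the associated points $x^{(\nu)}$ and pass to the subsequence.

The torus $H$ has positive dimension, because the orders are unbounded. The pair $(c,H)$ is a family, because $c$ itself comes from a minimal zero-sum sequence. The open set $\Delta$ meets $\Omega$, so $\sigma>0$. Since the boundary of $\Delta$ is null, Proposition 3(1) gives
$$\delta(x^{(\nu)})\longrightarrow\frac\sigma2\ge\frac1{12}.\tag{18}$$

**Proof of Theorem B.** Suppose no such $n_0,\varepsilon$ exist. Then there are primitive $S^{(\nu)}$, none a unit multiple of $S_1$ or $S_2$, such that $(n_\nu,6)=1$, $n_\nu\to\infty$ and $\limsup\delta(x^{(\nu)})\le\frac1{12}$.

Theorem A gives $N(S^{(\nu)})>0$. The limit family is tame, and $\sigma=\frac16$ by (18). By Proposition 3(3), $x^{(\nu)}$ lies on one of the two circles. By primitivity, $S^{(\nu)}$ is then a unit multiple of $S_1$ or $S_2$, a contradiction.

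The formula for the minimum follows because $N(S_i)/\varphi(n)\to\frac1{12}$. For a prime $p$, the minimum is
$$\min\bigl(\lfloor p/3\rfloor-\lfloor p/4\rfloor,\ \lfloor p/4\rfloor-\lfloor p/6\rfloor\bigr).$$
Checking $p\equiv1,5,7,11\pmod{12}$ shows that this equals $\lfloor(p+1)/12\rfloor$. ∎

**Proof of Theorem C.** Suppose no such $C$ exists. Then there are primitive $S^{(\nu)}$ with $N(S^{(\nu)})>0$ and
$$2^{-\omega(n_\nu)}\Bigl(\frac{\varphi(n_\nu)}{12}-N(S^{(\nu)})\Bigr)\longrightarrow\infty.\tag{19}$$
In particular $n_\nu\to\infty$. By (18) the limit family has $\sigma=\frac16$, so $\dim H=1$ by Proposition 3(2).

Let $m$ be the order of $c$ in $G/H$. Then $\Omega$ consists of $\varphi(m)$ circles, and $\Omega\cap\Delta$ is a fixed finite union of arcs of total probability $\frac1{12}$.

Let $x\in c+H$ have order $n$, so that $m\mid n$. For $d\mid n$, the group $\langle dx\rangle$ meets $\Omega$ only if $(d,m)=1$. In that case it meets each circle in $n/(dm)$ equally spaced points. All generators of $\langle x\rangle$ lie in $\Omega$. By Möbius inversion, the number of generators in $\Delta$ is therefore
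$$\sum_{\substack{d\mid n\\(d,m)=1}}\mu(d)\Bigl(\frac{n\,\varphi(m)}{12\,dm}+O(1)\Bigr)=\frac{\varphi(n)}{12}+O(2^{\omega(n)}).$$
The implied constant depends only on the family. Taking $x=x^{(\nu)}$ contradicts (19). ∎
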